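# Minimax rates for inverse regression with spatially distributed functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the effective dimension reduction (e.d.r.) space from curves and scalar responses recorded at $n$ spatial sites. Each curve is seen at $N$ random times, with measurement error and possibly a functional nugget effect. We determine the minimax rate, with no logarithmic gap, for every $N\ge2$, every site spacing up to the scale of the dependence, and every degree of smoothness of the directions. No eigenvalue gaps are assumed, and the mean, the eigenfunctions and the design density are unknown. The result sharpens and corrects the picture given by the bound of Chatla and Liu (2024). In their planar setting with a nugget effect, the rate does not depend on $N$ unless the directions are very rough, and there is an optimal spacing of the sites.

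## 1. Introduction

Sufficient dimension reduction replaces a predictor by a few linear indices that carry all of its information about a response. Sliced inverse regression (Li, 1991) finds these indices from the conditional mean of the predictor given the response. Ferré and Yao (2003) extended the method to curves. Jiang, Yu and Wang (2014) and Yao, Lei and Wu (2015) treated sparsely sampled curves.

For independent curves, several optimal rates are known. Suppose the covariance eigenvalues decay like $j^{-a}$ and the coefficients of the directions like $j^{-b}$, and put $\nu=2b-1$. With fully observed curves, the minimax squared error in the linear model is $n^{-\nu/(\nu+a+1)}$ (Hall and Horowitz, 2007). Chen et al. (2023) obtained the same rate for the e.d.r. space, assuming eigenvalue gaps and $b>a/2+1$. For the linear model with $N$ noisy values per curve, Yan and Yao (2026a,b) showed that a term $(nN)^{-\nu/(\nu+2a+1)}$ must be added. Cai and Li (2026) treated the case of known eigenfunctions.

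Less is known for spatial data. Zhang and Li (2022) studied principal components in the presence of a functional nugget effect. Dette and Hu (2026) showed, for mean estimation, that infill sampling adds measurements without adding to the effective number of curves. The work closest to ours is Chatla and Liu (2024). In the present notation, their main theorem states that
$$
\|\hat\beta_j-\beta_j\|^2=O_p\big(L^{-\nu}+L^{3a+2}r_{n1}+L^{2a-\nu+3}r_{n2}\big), \tag{1.1}
$$
where $L$ is a truncation level and $r_{n1},r_{n2}$ are kernel smoothing rates. This is never smaller in order than $r_{n1}^{\nu/(\nu+3a+2)}$. It does not involve the spacing of the sites, and no lower bound accompanies it.

We find the minimax rate in this model. Let the sites have spacing $\delta$ in $\mathbb R^d$. Let the covariance have smoothness $\gamma$ in space and $\kappa$ in time. Put $\iota=1$ if a nugget effect is allowed and $\iota=0$ otherwise. The minimax squared error is of order
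$$
(n\delta^d)^{-\frac{\nu}{\nu+a+1}}+(nN)^{-\frac{\nu}{\nu+2a+1}}+\iota\,(n^{-1}+\delta^{2\gamma})^{\frac{\nu}{\nu+2a}}+\lambda_4^{\nu/a}+(nN)^{-\frac{2\kappa}{2\kappa+1}}. \tag{1.2}
$$
The quantity $\lambda_4$, defined in (4.2), is the smallest eigenvalue whose eigenfunction can be located from the data. It matters only when $\nu+1<a/\kappa$. The contribution has two parts.

1. We construct an estimator that attains (1.2). It first screens out the directions with small variance, and then solves the inverse regression equation on what remains, using fresh data.
2. We prove that each term of (1.2) is necessary. To our knowledge, this is the first lower bound for the spatial problem. The fourth term also shows that the known two-term rate for independent curves can fail when the eigenfunctions are unknown and the directions are rough.

Section 2 gives the model, and Section 3 the sampling plan and the estimator. Section 4 contains the conditions and results. All proofs are in the supplement that follows Section 5.

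**Notation.** $\|\cdot\|$ is the norm of $L_2[0,1]$ or the operator norm, and $(f\otimes g)v=\langle g,v\rangle f$. $P_V$ is the orthogonal projection onto $V$, and $\Phi$ is the standard normal distribution. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, do not depend on $n$, $N$ or the sites.

## 2. Inverse regression for spatial functions

Let $\{(X(s),Y(s)):s\in\mathbb R^d\}$ be strictly stationary, with $X(s)\in L_2[0,1]$ and
$$
Y(s)=f\big(\langle\beta_1,X(s)\rangle,\dots,\langle\beta_K,X(s)\rangle,\varepsilon(s)\big). \tag{2.1}
$$
The link $f$ is unknown, $K$ is known, and $\varepsilon(s)$ is independent of $X(s)$. The target is the e.d.r. space $\mathcal S=\operatorname{span}(\beta_1,\dots,\beta_K)$.

Write $\mu=\mathbb EX(s)$. The covariance operator of $X(s)$ and $X(s')$ is assumed isotropic and is denoted by $R(|s-s'|)$. Let $R=R(0)$ have eigenvalues $\xi_1\ge\xi_2\ge\cdots$ and eigenfunctions $\pi_j$. The scores are $\zeta_j(s)=\langle X(s)-\mu,\pi_j\rangle$.

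We assume the usual linearity condition: for each $u$, the conditional mean of $\langle u,X(s)\rangle$ given the $K$ indices is affine in them. Normalize so that $\langle\beta_k,R\beta_l\rangle=1_{k=l}$. The conditional mean of $X(s)-\mu$ is then $\sum_k R\beta_k\langle\beta_k,X(s)-\mu\rangle$. Hence
$$
m_y:=\operatorname{cov}\big(X(s),1\{Y(s)\le y\}\big)=R\beta_y\quad\text{with }\beta_y\in\mathcal S. \tag{2.2}
$$
This is cumulative slicing (Zhu, Zhu and Feng, 2010; Yao, Lei and Wu, 2015). Put $\Sigma=\int\beta_y\otimes\beta_y\,\Phi(dy)$. The range of $\Sigma$ is $\mathcal S$ exactly when the covariance of $\mathbb E\{X(s)\mid Y(s)\}$ has rank $K$.

## 3. Sampling plan and methodology

### 3.1. Domain-expanding infill sampling

The sites $s_1,\dots,s_n$ are nonrandom points of $[0,\Delta]^d$, where $\Delta\ge1$. For some $\delta\in(0,1]$ and a fixed $c_*\in(0,1]$, they are at least $c_*\delta$ apart, and every point of the cube lies within $\delta$ of a site. They may otherwise be irregular. Domain-expanding infill corresponds to $\delta\to0$ and $\Delta\to\infty$, but we also allow fixed $\delta$. Put
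$$
A=n\delta^d\asymp\Delta^d,\qquad M=nN.
$$

We observe $Y_i=Y(s_i)$ and $(T_{ij},Z_{ij})$, where
$$
Z_{ij}=X(s_i;T_{ij})+U_i(T_{ij})+e_{ij},\qquad j=1,\dots,N,\quad N\ge2.
$$
The times are i.i.d. with density $f_T$. The nugget curves $U_i$ are i.i.d. and centered, and so are the errors $e_{ij}$. The times, nuggets, errors and the field $(X,Y)$ are mutually independent. When $\iota=0$, it is known that $U_i=0$.

### 3.2. Methodology

For $J$ a power of two, let $\mathcal V_J$ be the piecewise polynomials of degree less than $\lceil\kappa\rceil$ on $J$ equal subintervals. Write $P_J$ for the projection onto $\mathcal V_J$.

The procedure has three rounds. Cut the cube into six equal slabs and give two slabs to each round. The time points of the first slab give a histogram $\hat f$ with $\lceil\sqrt M\rceil$ equal bins. Let $\hat w$ be the reciprocal of $\hat f$ after truncation to $[1/(2C_*),2C_*]$, with $C_*$ as in Section 4.

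The rest of the round uses the second slab. For a space $V\subset\mathcal V_J$ of dimension $D$ and a set $I\subset\{1,\dots,N\}$, define $W_{i,I}\in V$ by
$$
\langle W_{i,I},u\rangle=|I|^{-1}\sum_{j\in I}Z_{ij}\hat w(T_{ij})u(T_{ij}),\qquad u\in V.
$$

**Estimation of $R$ on $V$.** As in Zhang and Li (2022), we remove the nugget by taking products across sites. Fix an integer block size $B\ge1$, and put $N'=\min\{B,\lfloor N/2\rfloor\}$ and $k=\lceil B/N'\rceil$.

If $\iota=0$ and $k=1$, each site forms a *cell*, with weight $\omega_{ii}=1$ and diameter $h=0$.

Otherwise let $r=\lceil\gamma\rceil$ and $\ell=3\delta\lceil k^{1/d}\rceil$, so that every cube of side $\ell$ in the domain has at least $k$ interior sites. A cell consists of such a cube $\mathcal C_0$ and its translates $\mathcal C_j$ by $j(2\sqrt d+1)\ell$ along the first axis, for $j=1,\dots,r$. Its diameter is $h\asymp\ell$. Pack the slab with disjoint cells.

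In each cell, choose $k$ sites in $\mathcal C_0$ and $k$ disjoint $r$-tuples of sites, each tuple having one site in each of $\mathcal C_1,\dots,\mathcal C_r$. The distances from a chosen $s_i\in\mathcal C_0$ to the sites $s_{i'}$ of a tuple are at most $h$ and at least $\ell$ apart. Let $k^2\omega_{ii'}$ be the Lagrange weights that extrapolate from these distances to distance zero. Then, in every cell,
$$
\sum\omega_{ii'}=1,\qquad|\omega_{ii'}|\le Ck^{-2},\qquad\sum\omega_{ii'}|s_i-s_{i'}|^l=0\quad(1\le l<\lceil\gamma\rceil). \tag{3.1}
$$

Take $2\lfloor N/(2N')\rfloor$ disjoint blocks of $N'$ time indices and group them in pairs $(I,I')$. A *unit* is a cell together with one such pair. There are $n_c\asymp M/B$ units, and unit $c$ yields
$$
S_c=\sum_{i,i'}\omega_{ii'}W_{i,I}\otimes W_{i',I'}.
$$

We average the units robustly, in the spirit of Catoni (2012) and Lugosi and Mendelson (2019). Let $\mathcal N$ be a $1/4$-net of the unit sphere of $V$ with at most $9^D$ points. Let $[x]_\tau$ denote $x$ clipped to $[-\tau,\tau]$, where $\tau=B^{-1}(n_c/D)^{1/2}$. Choose an operator $\hat\Gamma$ on $V$ that minimizes
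$$
\max_{u,v\in\mathcal N}\Big|\langle u,\hat\Gamma v\rangle-n_c^{-1}\sum_c[\langle u,S_cv\rangle]_\tau\Big|.
$$
Let $\hat\mu$ and $\hat\mu'$ be the averages over units of $\sum\omega_{ii'}W_{i,I}$ and $\sum\omega_{ii'}W_{i',I'}$. The estimator $\hat R_{V,B}$ is the symmetric part of $\hat\Gamma-\hat\mu\otimes\hat\mu'$.

**Estimation of $m_y$ on $V$.** Let $g_{iy}=1\{Y_i\le y\}$, and let $\bar g_y$ be its average over the slab. Define $\hat m_y$ as the slab average of $(g_{iy}-\bar g_y)W_{i,\{1,\dots,N\}}$.

**Estimation of $\mathcal S$.** The parameter $\theta$ and the level $\lambda_*$ are defined in Section 4. For tuning constants $c_0$ and $C_0\ge1$, put $\lambda=C_0\lambda_*$. Let $J'$ be the largest power of two not exceeding $c_0M\lambda^2$. Let $J$ be the least power of two that is at least $\lambda^{-1/\kappa}$ if $\theta<1/2$, and at least $M^{1/(2\kappa+1)}$ otherwise. Put $J_l=\min\{(J')^l,J\}$.

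To *screen* $V$ with block size $B$ means to keep the span of those eigenfunctions of $\hat R_{V,B}$ whose eigenvalues exceed $\lambda$.

* **Round 0.** For each $l\ge1$ with $J_l<J$, screen the band $\mathcal V_{J_{l+1}}\ominus\mathcal V_{J_l}$ with $B=J_{l+1}/J'$. Let $V_0$ be the sum of $\mathcal V_{J_1}$ and the retained spaces.
* **Round 1.** Screen $V_0$ with $B=1$, obtaining $V_1$.
* **Round 2.** On $V_1$, compute $\hat\beta_y=\hat R_{V_1,1}^{-1}\hat m_y$. Let $\hat{\mathcal S}$ be spanned by the leading $K$ eigenfunctions of $\hat\Sigma=\int\hat\beta_y\otimes\hat\beta_y\,\Phi(dy)$.

If some step cannot be carried out, $\hat{\mathcal S}$ is arbitrary. Round 2 is a Galerkin solution with an estimated operator (compare Hoffmann and Reiss, 2008), computed here on an estimated subspace.

## 4. Asymptotic results

Fix $\theta,\gamma,\varrho>0$, $a\ge\kappa\ge2$, $\rho>d(4+\varrho)/\varrho$ and $C_*\ge1$. Let $\mathcal P_\iota$ be the class of models in Sections 2 and 3.1 that satisfy the following conditions.

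**Condition (I) (curves and design).**

(i) $\mathbb E\|X(s)\|_\infty^4$, $\mathbb E\|U_i\|_\infty^4$ and $\mathbb Ee_{ij}^2$ are at most $C_*$. The increments of $X(s)$ and $U_i$ between $t$ and $t'$ have fourth moments at most $C_*|t-t'|^2$.

(ii) $\mathbb E|\zeta_j(s)|^{4+\varrho}\le C_*\xi_j^{2+\varrho/2}$ for all $j$.

(iii) $f_T$ is $C_*$-Lipschitz and takes values in $[1/C_*,C_*]$.

**Condition (II) (spatial dependence).**

(i) For two sets of at most two locations each, at distance $u$, the $\alpha$-mixing coefficient of $(X,Y)$ is at most $C_*(1+u)^{-\rho}$.

(ii) There are bounded operators $R_l$ such that $\|R(u)-R-\sum_{1\le l<\gamma}u^lR_l\|\le C_*u^\gamma$ for $0\le u\le1$.

**Condition (III) (covariance).** We have $\xi_j\le C_*j^{-a}$, and $\|Ru\|_{H^\kappa}\le C_*\|u\|$ for all $u$, where $H^\kappa$ is the Sobolev space.

**Condition (IV) (directions).** The $K$th eigenvalue of $\Sigma$ is at least $1/C_*$, and
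$$
\|1_{[0,x]}(R)\beta\|\le C_*x^\theta\|\beta\|\qquad(\beta\in\mathcal S,\ x>0). \tag{4.1}
$$

Inequality (4.1) is a standard spectral source condition (Neubauer, 1997). It holds with $\nu=2a\theta$ if $\xi_j\gtrsim j^{-a}$ and $|\langle\beta,\pi_j\rangle|\lesssim j^{-b}\|\beta\|$. We set $\nu=2a\theta$ from now on. By the usual piecewise polynomial approximation bound, (III) gives $\|(I-P_J)R\|\le CJ^{-\kappa}$. It also shows that $a\ge\kappa$ costs no generality.

The setting of Chatla and Liu is $d=\gamma=\kappa=2$ and $\iota=1$. Their eigenvalue condition gives (4.1) with $a=\overline\alpha_1$ and $\nu=2\overline\alpha_2-\overline\alpha_1-1$. Their smoothness, moment and mixing conditions imply (I)(i), (I)(iii), (II) and the Sobolev bound. We add (I)(ii) and the upper bound on $\xi_j$, both of which are removed in Remark 2. The design in Section 3.1 replaces their conditions on the sampling intensity.

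Define
$$
\begin{aligned}
\lambda_1&=A^{-1/(2\theta+1+1/a)},\qquad \lambda_2=M^{-1/(2\theta+2+1/a)},\qquad \lambda_3=\iota\,(n^{-1/2}+\delta^\gamma)^{1/(\theta+1)},\\
\lambda_4&=\min\big\{(nN^2)^{-1/(2+1/\kappa)},\ (nN^2\delta^{-d})^{-1/(2+1/\kappa+d/\gamma)}\big\}.
\end{aligned} \tag{4.2}
$$
Put $\lambda_*=\max_l\lambda_l$ and
$$
\mathcal R=\lambda_*^{2\theta}+M^{-2\kappa/(2\kappa+1)}.
$$
This is of the order (1.2).

### 4.1. Results for $\hat R$ and $\hat m_y$

The next two results split the error into a part due to the curves and a part due to their sampling. In both, $\Delta\ge12$, $\lambda\in[\lambda_*,1]$ and $\eta\in(0,1)$. The constant $C_\eta$ depends only on $\eta$ and the fixed parameters.

**Proposition 4.1.** *Let $h\le1$ and $D,B\le\sqrt M$. Suppose either that $B=1$ and $V$ is determined by earlier rounds, or that $V$ is nonrandom and orthogonal to some $\mathcal V_{J_0}$ with $J_0\ge B$. Then*
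$$
\hat R_{V,B}=P_V(R+G)P_V+E
$$
*with $G$ and $E$ symmetric, and with probability at least $1-\eta$,*
$$
\|(R+\lambda)^{-1}G\|\le C_\eta(\lambda^\theta+h^\gamma/\lambda),\qquad\|E\|\le C_\eta\sqrt{D/(MB)}.
$$

When $k=1$ we have $h\le C\iota\delta$, so that $h^\gamma/\lambda\le C\lambda^\theta$.

**Proposition 4.2.** *If $V$ is determined by earlier rounds, then $\hat m_y=P_V(m_y+G_y)+E_y$, and with probability at least $1-\eta$,*
$$
\int\|(R+\lambda)^{-1}G_y\|^2\,\Phi(dy)\le C_\eta\lambda^{2\theta},\qquad\int\|E_y\|^2\,\Phi(dy)\le C_\eta D/M.
$$

### 4.2. Results for the e.d.r. space

**Theorem 4.3.** *The following hold for every design in Section 3.1, every $N\ge2$ and $\iota\in\{0,1\}$.*

*(a) For each $\eta\in(0,1)$, there are constants $c_0,C_0,C$ such that*
$$
\sup_{\mathcal P_\iota}\mathbb P\big(\|P_{\hat{\mathcal S}}-P_{\mathcal S}\|^2>C\mathcal R\big)\le\eta.
$$

*(b) If $C_*$ exceeds a constant that depends only on the other fixed parameters, there is $c>0$ such that every estimator $\tilde{\mathcal S}$ satisfies*
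$$
\sup_{\mathcal P_\iota}\mathbb P\big(\|P_{\tilde{\mathcal S}}-P_{\mathcal S}\|^2\ge c\mathcal R\big)\ge1/4.
$$

We use the projection loss because (2.1) identifies only $\mathcal S$. A bound for the elements of a basis, such as (1.1), implies the same bound for this loss.

**Remark 1.** In the setting of Chatla and Liu, $r_{n1}\gtrsim M^{-2/3}+n^{-4/5}$ for every bandwidth. If $A^{-1}+\delta^4\lesssim r_{n1}$, a term-by-term comparison gives
$$
\mathcal R\lesssim r_{n1}^{\nu/(\nu+2a+1)}.
$$
This is polynomially smaller than the best value $r_{n1}^{\nu/(\nu+3a+2)}$ allowed by (1.1). In general, part (b) shows that the spatial terms cannot be omitted. In particular, the root-$n$ rate that they state for dense data is not attainable on $\mathcal P_\iota$.

**Remark 2.** Suppose (I)(ii) is replaced by $\mathbb E\|X(s)\|^{4+\varrho}\le C_*$. Part (a) then holds with $\lambda_1=A^{-1/(2\theta+2)}$; see the end of Section S.1. The eigenvalue bound with $a=2$ is automatic. Under the assumptions of Chatla and Liu on the field, we may therefore take $a=2$ and $\theta=\nu/(2\overline\alpha_1)$, with their value of $\nu$. The bound in Remark 1 becomes $r_{n1}^{\nu/(\nu+5\overline\alpha_1/2)}$, which still improves on (1.1).

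**Corollary 4.4.** *Let $d=\gamma=\kappa=2$, $\iota=1$ and $a\le3\nu+2$. For every $N\ge2$, the minimax rate is*
$$
(n\delta^2)^{-\nu/(\nu+a+1)}+\delta^{4\nu/(\nu+2a)}.
$$
*It is smallest for $\delta\asymp n^{-(\nu+2a)/(6\nu+8a+4)}$, where it is of order $n^{-2\nu/(3\nu+4a+2)}$.*

Thus the distinction between sparse and dense curves disappears in this setting. For bounded $N$, the best exponent available from (1.1) is $2\nu/(3\nu+9a+6)$.

**Corollary 4.5.** *Let $\iota=0$. If $\nu+1\ge a/\kappa$, the minimax rate is*
$$
A^{-\nu/(\nu+a+1)}+M^{-\min\{\nu/(\nu+2a+1),\ 2\kappa/(2\kappa+1)\}}.
$$
*If $\nu+1<a/\kappa$, $\delta=1$ and $N$ is bounded, the minimax rate is $n^{-\nu/(2a+a/\kappa)}$.*

**Remark 3.** Taking $\delta=1$ covers independent curves. The examples in our lower bound are then independent across sites as well. Corollary 4.5 thus extends the rate of Chen et al. (2023) to discrete data, without eigenvalue gaps or the condition $b>a/2+1$. It also extends the rate of Yan and Yao to multiple-index models and gives its exact range of validity in our class. The second exponent reaches that of a one-dimensional smoother precisely when $\nu\ge2\kappa(2a+1)$.

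## 5. Conclusion

We have determined how domain size, site spacing, sampling frequency and the nugget effect jointly limit the estimation of the e.d.r. space.

The result has some limits. The estimator is tuned to the smoothness indices and the confidence level, and it uses a net of exponential size. We do not provide an adaptive or fast version. The lower bound is for $\mathcal P_\iota$, which imposes no eigenvalue gaps, and its examples have finite rank. Finally, the lower bound for the term in $\delta^{2\gamma}$ uses that $\varepsilon(s)$ need only be independent of $X$ at the same site. A stronger exogeneity assumption may allow a smaller term.

---

# Supplement: Proofs

Write $\chi_i=X(s_i)+U_i$. Let $\mathcal F$ be generated by all $X(s_i)$, $U_i$ and $Y_i$.

## S.1. Results for $\hat R$ and $\hat m_y$

**Lemma S.1.** *For a nonrandom space $V$ of dimension $D$ and a bounded function $z$,*
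$$
\mathbb E\|P_V\{(f_T\hat w-1)z\}\|^2\le CD\|z\|_\infty^2/M,\qquad\mathbb E\|f_T\hat w-1\|^4\le C/M.
$$

*Proof.* Let $\bar f$ be the binwise average of $f_T$. The histogram uses $\asymp M$ points. Pointwise, $|f_T-\bar f|\le CM^{-1/2}$, and binomial moments give $\mathbb E(\hat f-\bar f)^4\le C/M$.

Truncation acts only when $|\hat f-\bar f|\ge1/(2C_*)$. Therefore
$$
f_T\hat w-1=(\bar f-\hat f)/\bar f+q,\qquad|q|\le C\{|f_T-\bar f|+(\hat f-\bar f)^2\},
$$
and $\mathbb E\|q\|^2\le C/M$.

For $g\in L_2$, the integral $\int g(\hat f-\bar f)/\bar f$ is a centered sample mean of the binwise average of $g/\bar f$. Its variance is at most $C\|g\|^2/M$. Apply this with $g=uz$, and sum over an orthonormal basis $u$ of $V$. This proves the first bound. The second follows from $|f_T\hat w-1|\le C(|f_T-\bar f|+|\hat f-\bar f|)$. ∎

**Proof of Proposition 4.1.** Let $\bar\omega_{ii'}$ be $\omega_{ii'}$ divided by the number of cells. Its absolute row and column sums are at most $C/n$. Put $\bar\chi=\sum\bar\omega_{ii'}\chi_i$ and $\bar\chi'=\sum\bar\omega_{ii'}\chi_{i'}$. Define $R+G$ as the symmetric part of
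$$
\sum\bar\omega_{ii'}\,\chi_i\otimes\chi_{i'}-\bar\chi\otimes\bar\chi'. \tag{S.1}
$$

*Step 1: the bound on $G$.* Since the weights sum to one, (S.1) is unchanged when $\mu$ is subtracted from each curve. So we may take $\mu=0$ in this step.

Davydov's (1968) inequality states that $|\operatorname{cov}(\xi,\xi')|\le8\alpha^{1-2/p}\|\xi\|_{L_p}\|\xi'\|_{L_p}$, where $\alpha$ is the mixing coefficient. Take $p=2+\varrho/2$, and put $\rho'=\rho\varrho/(4+\varrho)>d$. Separation of the sites gives $\sum_{i_1}(1+|s_i-s_{i_1}|)^{-\rho'}\le C\delta^{-d}$. Paired sites are at most one apart, so (I)(ii) and (II)(i) yield
$$
\operatorname{var}\Big\{\sum\bar\omega_{ii'}\zeta_j(s_i)\zeta_l(s_{i'})\Big\}\le C\xi_j\xi_l/A.
$$

By (III), $\sum_l\xi_l\le C$ and
$$
\sum_j\xi_j(\xi_j+\lambda)^{-2}\le\lambda^{-1}\sum_j\min(1,\xi_j/\lambda)\le C\lambda^{-1-1/a}.
$$
Center $\sum\bar\omega_{ii'}X(s_i)\otimes X(s_{i'})$ and multiply it on the left by $(R+\lambda)^{-1}$. Its mean squared Hilbert–Schmidt norm is then at most $C\lambda^{-1-1/a}/A\le C\lambda^{2\theta}$. By (3.1) and (II)(ii), its expectation before centering is within $Ch^\gamma$ of $R$.

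When $\iota=1$, the left and right sites are disjoint. Each of the three sums involving a nugget is then a sum of centered orthogonal terms, with mean squared Hilbert–Schmidt norm at most $C/n$. Moreover, $\lambda^{-2}/n\le\lambda^{2\theta}$.

The same calculations give $\mathbb E\|(R+\lambda)^{-1}\bar\chi\|^2\le C\lambda^{2\theta}$, while $\mathbb E\|\bar\chi'\|^2\le C$. All these bounds also hold with left and right exchanged. Hence $\mathbb E\|(R+\lambda)^{-1}G\|\le C(\lambda^\theta+h^\gamma/\lambda)$, and Markov's inequality applies.

*Step 2: conditional moments.* We have
$$
\|(I-P_{J_0})\chi_i\|^2\le J_0\sum_{\mathcal I}\iint_{\mathcal I\times\mathcal I}\{\chi_i(t)-\chi_i(t')\}^2\,dt\,dt',
$$
where the sum is over the $J_0$ subintervals. Minkowski's inequality and (I)(i) give $\mathbb E\|(I-P_{J_0})\chi_i\|^4\le CJ_0^{-2}$. So $\mathbb E\|P_V\chi_i\|^4\le CB^{-2}$ under either hypothesis on $V$.

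Put $\tilde\chi_i=P_V(f_T\hat w\chi_i)$. The function $\hat w$ is independent of $(\mathcal F,V)$. By Lemma S.1 and $B^2\le M$,
$$
\mathbb E\big(\|\tilde\chi_i-P_V\chi_i\|^2\mid\mathcal F,V\big)\le CD\|\chi_i\|_\infty^2/M,\qquad\mathbb E\|\tilde\chi_i\|^4\le CB^{-2}. \tag{S.2}
$$
Let $H_i=1+\|\chi_i\|_\infty^2+B\|\tilde\chi_i\|^2$. Let $\Xi$ be the average of $H_i^2$ over the sites used, so that $\mathbb E\Xi\le C$.

Now condition on $(\mathcal F,V,\hat w)$. The $W_{i,I}$ appearing in the units are independent, with means $\tilde\chi_i$. For a unit vector $u$, $\operatorname{var}\langle W_{i,I},u\rangle\le CH_i/N'$. Let $\bar H$ be the average of $H_i$ in the cell of unit $c$. Expand $S_c$ into its mean, two linear terms and one bilinear term. By (3.1), for unit vectors $u,v$,
$$
\mathbb E\big(\langle u,S_cv\rangle^2\mid\mathcal F,V,\hat w\big)\le C\bar H^2\Big\{\frac1{B^2}+\frac1{BkN'}+\frac1{(kN')^2}\Big\}\le\frac{C\bar H^2}{B^2}.
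$$
The average of these second moments over the units is at most $C\Xi/B^2$.

*Step 3: clipping.* The conditional mean of $n_c^{-1}\sum_cS_c$ is $\Gamma=\sum\bar\omega_{ii'}\tilde\chi_i\otimes\tilde\chi_{i'}$. Clipping changes each bilinear form of this mean by at most $C\Xi/(B^2\tau)$.

By Bernstein's inequality, with conditional probability at least $1-2e^{-t}$, a clipped average is within
$$
C\big\{B^{-1}(\Xi t/n_c)^{1/2}+\tau t/n_c\big\}
$$
of its mean. Take $t=D\log81+\log(8/\eta)$ and use a union bound over $\mathcal N^2$. Every operator $T$ on $V$ satisfies $\|T\|\le2\max_{u,v\in\mathcal N}|\langle u,Tv\rangle|$. The minimizing property of $\hat\Gamma$ therefore gives, with probability at least $1-\eta/4$,
$$
\|\hat\Gamma-\Gamma\|\le C_\eta(1+\Xi)B^{-1}(D/n_c)^{1/2}\le C_\eta(1+\Xi)\sqrt{D/(MB)}.
$$
Markov's inequality bounds $\Xi$.

*Step 4: the remaining terms.* Use (S.2), the triangle inequality and the Cauchy–Schwarz inequality. They show that
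$$
\Big\|\Gamma-\sum\bar\omega_{ii'}P_V\chi_i\otimes P_V\chi_{i'}\Big\|\Big/\sqrt{D/(MB)}
$$
has bounded expectation.

Each observation enters $\hat\mu$ with weight at most $C/M$. Together with (S.2), this shows that $(M/D)\|\hat\mu-P_V\bar\chi\|^2$ has bounded expectation. So does $B\|P_V\bar\chi\|^2$, and the same holds for the primed quantities. Hence, with probability as close to one as desired,
$$
\|\hat\mu\otimes\hat\mu'-P_V\bar\chi\otimes P_V\bar\chi'\|\le C_\eta\big\{\sqrt{D/(MB)}+D/M\big\}.
$$
Since $DB\le M$, the second term is at most the first. This proves the bound on $E$. ∎

**Proof of Proposition 4.2.** Define $m_y+G_y$ as the slab average of $(g_{iy}-\bar g_y)\chi_i$. Again we may take $\mu=0$ when bounding $G_y$. This average equals the average of $(g_{iy}-\mathbb Eg_{iy})X(s_i)$, minus $\bar g_y-\mathbb Eg_{iy}$ times the average of $X(s_i)$, plus a centered nugget term.

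The indicators are bounded. Step 1 therefore gives, uniformly in $y$,
$$
\mathbb E\|(R+\lambda)^{-1}G_y\|^2\le C(\lambda^{-1-1/a}/A+\iota\lambda^{-2}/n)\le C\lambda^{2\theta}.
$$
Conditional independence of the observations and the first bound in (S.2) give $\mathbb E\{(M/D)\|E_y\|^2\}\le C$. Integrate over $y$ and apply Markov's inequality. ∎

Condition (I)(ii) was used only for the variance bounds involving $X$ in Step 1 and in the last proof. Davydov's inequality also holds for Hilbert-space-valued variables, with a larger constant (Dehling and Philipp, 1982). Under the assumption of Remark 2, it gives $C\lambda^{-2}/A$ in place of $C\lambda^{-1-1/a}/A$. This proves that remark.

## S.2. Proof of Theorem 4.3(a)

The loss is at most one, so we may assume that $\lambda_*$ is below any given constant. We choose $c_0$ small, then $C_0$ large, and then take $\lambda_*$ small.

*Step 1: tuning.* Since $\lambda\ge\lambda_2$, we have $J'\ge c_0\lambda^{-1/a-2\theta}/2$. Thus $J'\lambda^{1/a}$ is large. If $\theta<1/2$, there are at most $a/\kappa+1$ bands.

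If $\theta\ge1/2$, then $M\ge\lambda^{-3}$, and
$$
\epsilon_M:=M^{-\kappa/(2\kappa+1)}\le\lambda^{6/5},\qquad J^{-\kappa}\asymp\sqrt{J/M}\asymp\epsilon_M. \tag{S.3}
$$
In that case $J\le J'$, there are no bands, and $V_0=\mathcal V_J$.

In both cases $J\le CM^{1/4}$ and $J^{-\kappa}\le C\lambda$. The propositions are applied a bounded number of times. We work on an event of probability at least $1-\eta$ on which all their conclusions hold, with a constant that does not depend on $c_0$ or $C_0$.

*Step 2: the effect of screening.* Suppose that, in one screening step,
$$
\|(R+\lambda)^{-1}G\|\le1/8,\qquad\|E\|\le\lambda/8. \tag{S.4}
$$
The symmetric operator $(R+\lambda)^{-1/2}G(R+\lambda)^{-1/2}$ is similar to $(R+\lambda)^{-1}G$, so its norm is at most $1/8$. Hence
$$
|\langle u,(\hat R_{V,B}-R)u\rangle|\le\tfrac14\langle u,(R+\lambda)u\rangle\qquad(u\in V).
$$
This has three consequences:

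* $\hat R_{V,B}\ge-\lambda/4$.
* On the retained space, $\langle u,Ru\rangle\ge\lambda\|u\|^2/2$. By the min–max principle, its dimension is at most $C\lambda^{-1/a}$.
* On the discarded space, $\langle u,Ru\rangle\le2\lambda\|u\|^2$.

*Step 3: Rounds 0 and 1.* In band $l$ we have $B=J_{l+1}/J'\le J_l$, as Proposition 4.1 requires. Also $D/(MB)\le CJ'/M\le Cc_0\lambda^2$. This gives the second part of (S.4).

For the first part, only $k>1$ needs attention. Since $\lambda\ge C_0\lambda_4$,
$$
\lambda^{2+1/\kappa}nN^2\max\{1,(\lambda^{1/\gamma}/\delta)^d\}\ge C_0^2.
$$
If $k>1$, it follows that
$$
k\le\frac{6B}N\le\frac{6J}{NJ'}\le\frac{24}{c_0C_0^2}\max\{1,(\lambda^{1/\gamma}/\delta)^d\}.
$$
For large $C_0$, the maximum must be its second term. Then $h^\gamma/\lambda\le C(c_0C_0^2)^{-\gamma/d}$, which is small. So $h\le1$ and (S.4) holds in every band.

By Step 2, $\dim V_0\le CJ'+C\lambda^{-1/a}\le CJ'$. Hence (S.4) also holds in Round 1.

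Write $P=P_{V_1}$ and $Q=I-P$. The range of $Q$ is the orthogonal sum of $\mathcal V_J^\perp$ and a bounded number of discarded spaces. Also $\|R^{1/2}(I-P_J)\|^2\le CJ^{-\kappa}$. Therefore
$$
PRP\ge\tfrac\lambda2P,\qquad\dim V_1\le C\lambda^{-1/a},\qquad\|R^{1/2}Q\|\le C\sqrt\lambda. \tag{S.5}
$$

*Step 4: approximation of the directions.* We show that every unit vector $\beta\in\mathcal S$ satisfies
$$
\|Q\beta\|\le C(\lambda^\theta+\epsilon_M). \tag{S.6}
$$
For $l\ge1$, let $\beta^{(l)}$ be the spectral component of $\beta$ in $(2^l\lambda,2^{l+1}\lambda]$, and put $\beta^+=\sum_l\beta^{(l)}$. By (4.1), $\|\beta-\beta^+\|\le C\lambda^\theta$ and $\|\beta^{(l)}\|\le C(2^l\lambda)^\theta$. Only $O(\log(1/\lambda))$ components are nonzero.

If $\theta<1/2$, then (S.5) gives $\|Q\beta^{(l)}\|\le C2^{-l/2}(2^l\lambda)^\theta$. Summing over $l$ proves (S.6).

Now let $\theta\ge1/2$. Let $\hat R$ be the Round 1 estimator, extended by zero outside $\mathcal V_J$. It commutes with $Q$, and $\|\hat RQ\|\le\lambda$. We have $\|P_JRP_J-R\|\le C\epsilon_M$, and
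$$
\|P_JGP_J-G\|\le2\|(I-P_J)(R+\lambda)\|\,\|(R+\lambda)^{-1}G\|\le C\lambda^{1+\theta}.
$$
Thus $\hat R=R+G+E'$, where $\|E'\|\le C(\epsilon_M+\lambda^{1+\theta})$. Consequently,
$$
\|Q(R+\lambda)\|\le2\lambda+C\lambda^\theta\|Q(R+\lambda)\|+\|E'\|.
$$
By (S.3), this gives $\|Q(R+\lambda)\|\le C\lambda$, and hence $\|QG\|\le C\lambda^{1+\theta}$. We conclude that
$$
QR=\hat RQ+T,\qquad\|T\|\le C(\epsilon_M+\lambda^{1+\theta}).
$$

Put $z_j=R^{-j}\beta^+$. Then $\|z_{j+1}\|\le(2\lambda)^{-j}\|z_1\|$, and
$$
\|Qz_j\|=\|QRz_{j+1}\|\le\lambda\|Qz_{j+1}\|+\|T\|\,\|z_{j+1}\|.
$$
Iterating from $j=0$ gives $\|Q\beta^+\|\le2\|T\|\,\|z_1\|$.

We always have $\lambda^{1+\theta}\|z_1\|\le\lambda^\theta$. Also $\|z_1\|\le C\sum_l(2^l\lambda)^{\theta-1}$, where the sum is over the nonzero components. This is bounded if $\theta>1$. If $\theta\le1$, it is at most $C\lambda^{\theta-1}\log(1/\lambda)$, and (S.3) gives $\epsilon_M\|z_1\|\le C\lambda^\theta$. This proves (S.6).

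*Step 5: Round 2.* Let $R_1$ be $PRP$, viewed as an operator on $V_1$. Since $\|R_1^{-1/2}PR^{1/2}\|\le1$, (S.5) gives
$$
\|R_1^{-1}PRQ\|\le C,\qquad\|R_1^{-1}P(R+\lambda)\|\le C.
$$
Moreover, $\lambda^{-1}(\dim V_1/M)^{1/2}\le C\lambda^\theta$, because $\lambda\ge\lambda_2$. Propositions 4.1 and 4.2 now yield
$$
\|R_1^{-1}(\hat R_{V_1,1}-R_1)\|\le C\lambda^\theta,\qquad\int\|R_1^{-1}(\hat m_y-Pm_y)\|^2\,\Phi(dy)\le C\lambda^{2\theta}. \tag{S.7}
$$

By (4.1), $\langle\beta,R\beta\rangle\ge c\|\beta\|^2$ on $\mathcal S$. By (2.2) and the Cauchy–Schwarz inequality, $\langle\beta_y,R\beta_y\rangle\le1/4$. So $\|\beta_y\|\le C$ for all $y$.

The vector $\beta_y^\circ=R_1^{-1}Pm_y$ equals $P\beta_y+R_1^{-1}PRQ\beta_y$. It is therefore within $C\|Q\beta_y\|$ of $\beta_y$. By (S.7), $\hat R_{V_1,1}$ is invertible, $\|\hat R_{V_1,1}^{-1}R_1\|\le2$, and
$$
\hat\beta_y-\beta_y^\circ=\hat R_{V_1,1}^{-1}\big\{(\hat m_y-Pm_y)-(\hat R_{V_1,1}-R_1)\beta_y^\circ\big\}.
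$$
Combining (S.6) and (S.7) gives $\int\|\hat\beta_y-\beta_y\|^2\,\Phi(dy)\le C\mathcal R$. Hence $\|\hat\Sigma-\Sigma\|\le C\sqrt{\mathcal R}$.

The operator $\Sigma$ has range $\mathcal S$ and $K$th eigenvalue at least $1/C_*$. The Davis–Kahan theorem gives $\|P_{\hat{\mathcal S}}-P_{\mathcal S}\|\le C\|\hat\Sigma-\Sigma\|$. ∎

## S.3. Proof of Theorem 4.3(b)

It suffices to prove the bound for each term of $\mathcal R$. We first take $K=1$. Throughout, $f_T=1$, the errors are standard normal, and $U_i=0$ unless stated otherwise.

*Step 1: random fields.* We use the dead leaves model of Matheron (1968). Take a unit-intensity Poisson process on $\mathbb R^d\times(0,\infty)$. Regard a point $(x,t)$ as a ball of radius $h$, centered at $x$ and arriving at time $t$. Assign each location to the first ball that covers it, called its leaf. Give the leaves independent standard normal marks.

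The resulting field is stationary, with standard normal marginals. It is independent on sets more than $2h$ apart. Its correlation at distance $u$ is $\varsigma(u/h)$, the volume of the intersection of two such balls divided by the volume of their union.

The function $\varsigma$ is bounded, and it is smooth on $[0,1]$. So it differs from its Taylor polynomial of degree $\lceil\gamma\rceil-1$ at zero by at most $Cx^\gamma$, for every $x\ge0$. A component of variance $\sigma^2$ on leaves of radius $h$ therefore contributes $C\sigma^2h^{-\gamma}$ to the constant in (II)(ii).

Put $h_0=c_*/3$. For radius $h_0$, the expected number of leaves meeting $[0,\Delta]^d$ is at most $CA$. To see this, cover the domain by $O(A)$ cubes of diameter $h_0$. A ball that meets one of these cubes covers it with probability at least $c$, and no later ball is then visible in that cube.

Let $\mathsf g_1,\mathsf g_2,\mathsf g_1',\mathsf g_2',\dots$ be independent systems of marks on one common pattern of radius $h_0$. In all the models below, $Y=\mathsf g_1+\mathsf g_2$.

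*Step 2: hypotheses.* Fix a smooth unit function $\varphi$ supported in $(0,1/4)$. Let $\psi_1,\dots,\psi_D$ be orthonormal rescaled translates of one smooth bump, with disjoint supports in $(1/4,1/2)$. Every $g$ in their span satisfies
$$
\|g\|_{H^\kappa}\le CD^\kappa\|g\|,\qquad\|g\|_\infty^2\le CD\|g\|^2,\qquad|g(t)-g(t')|^2\le CD^2|t-t'|\,\|g\|^2. \tag{S.8}
$$
The Varshamov–Gilbert lemma gives a set $\mathcal W$ of at least $\max(2,2^{D/8})$ vectors $v=D^{-1/2}\sum\pm\psi_l$, at mutual squared distances at least $1/2$. They satisfy $\|v\|=1$ and $\|v\|_\infty\le C$.

We use the following consequence of the Fano and Pinsker inequalities (Tsybakov, 2009, Chapter 2). There is an absolute $c_1>0$ such that, if $\mathrm{KL}(\mathbb P_v,\mathbb P_0)\le c_1D$ for all $v\in\mathcal W$ and some law $\mathbb P_0$, then every test of $v$ has maximal error probability at least $1/4$. Adding variables to the data can only increase the divergence.

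For $\lambda\le1/4$, put $\sigma=\lambda^{1+\theta}$ and consider three families:

* **(A)** $X=\mathsf g_1\varphi+\sigma\mathsf g_2v+\sqrt\lambda\sum_{l\le D}\mathsf g_l'\psi_l$, with $D\le\lambda^{-1/a}$.
* **(B)** $X=\mathsf g_1\varphi+(\sigma\mathsf g_2+\sqrt\lambda\,\mathsf g'')v$, with $D\le\lambda^{-1/\kappa}$. Here $\mathsf g''$ lives on an independent pattern of radius $h_0\lambda^{1/\gamma}$.
* **(C)** $X=\mathsf g_1(\varphi+D^{-\kappa}v)$.

At each site $(X,Y)$ is jointly Gaussian. So (2.1), linearity and (I)(ii) hold, and $\mathcal S$ is spanned by $\beta=R^{-1}\operatorname{cov}(X,Y)$, with the inverse taken on the range of $R$.

In (A) and (B), $R$ has the eigenvalue $1$ on $\varphi$, and its other nonzero eigenvalues lie in $[\lambda,2\lambda]$. There are $D$ of them in (A) and one in (B). Moreover,
$$
\beta=\varphi+tv,\qquad t=\sigma/(\lambda+\sigma^2)\in[\lambda^\theta/2,\lambda^\theta].
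$$
This gives (4.1) and the eigenvalue bound. The Sobolev bound and (I)(i) follow from (S.8), since $\lambda D^\kappa\le1$ and $\kappa\ge2$. Step 1 gives (II).

In (C), $R$ has rank one and the same conditions hold. There $\mathcal S$ is spanned by $\varphi+tv$ with $t=D^{-\kappa}$.

Within each family, distinct hypotheses have $\|P_{\mathcal S}-P_{\mathcal S'}\|\ge ct$. The condition on $\Sigma$ is checked in Step 5.

*Step 3: divergences.* Below, $c$ is a small constant. In each case we add the leaves and the marks $\mathsf g_1,\mathsf g_2$ to the data. The reference law $\mathbb P_0$ is obtained by setting $v=0$.

*The term $\lambda_1$.* Use (A), with $\lambda=c\lambda_1$ and $D=\lfloor\lambda^{-1/a}\rfloor$. Reveal the whole curve on each leaf that contains a site. Each such leaf is a Gaussian shift experiment with divergence $\sigma^2/(2\lambda)$. The total is at most $CA\lambda^{1+2\theta}\le c_1D$.

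*The term $\lambda_2$.* Use (A), with $\lambda=c\lambda_2$ and $D=\lfloor\lambda^{-1/a}\rfloor$. Reveal all the marks. The divergence is $M\sigma^2/2\le c_1D$.

*The term $n^{-1/2}$ in $\lambda_3$.* Use (A), with $D=1$ and $\lambda=cn^{-1/(2+2\theta)}$. Let $U_i$ be a standard normal multiple of $\psi_1$. Reveal all the marks and the curves $\sigma\mathsf g_2(s_i)v+U_i$. The divergence is $n\sigma^2/2\le c_1$.

*The term $\lambda_4$.* Use (B), with $\lambda=c\lambda_4$ and $D=\lfloor\lambda^{-1/\kappa}\rfloor$. Reveal the small leaves but not their marks. The observations on distinct small leaves are then conditionally independent and Gaussian. Their mean shifts contribute $M\sigma^2/2$ in total.

On a small leaf containing $k'$ sites, the covariance is $I+\lambda zz^\top$, where $z$ lists the values $v(T_{ij})$. With $x=\lambda|z|^2\le C\lambda Nk'$, this contributes $\{x-\log(1+x)\}/2\le x^2/4$. The numbers $k'$ sum to $n$, and each is at most $C\max\{1,(\lambda^{1/\gamma}/\delta)^d\}$. The divergence is therefore at most
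$$
C\lambda^2nN^2\max\{1,(\lambda^{1/\gamma}/\delta)^d\}\le Cc^2\lambda^{-1/\kappa}\le c_1D.
$$

*The smoothing term.* Use (C), with $D=\lceil c^{-1}M^{1/(2\kappa+1)}\rceil$. The divergence is $MD^{-2\kappa}/2\le c_1D$.

In each case, Step 2 gives the required lower bound of order $t^2$.

*Step 4: the term $\delta^\gamma$ in $\lambda_3$.* Take $D=1$ and $\lambda=c\delta^{\gamma/(1+\theta)}$, so that $\sigma=\lambda^{1+\theta}\le\delta^\gamma$. Put
$$
w=\varphi+\psi_1,\qquad X^0=\mathsf g_1\varphi+\sqrt\lambda\,\mathsf g_1'\psi_1.
$$
Let $\mathsf g''$ live on an independent pattern of radius $h_0\delta$. No such leaf contains two sites, so the values $\mathsf g''(s_i)$ are i.i.d. standard normal. Compare the models
$$
\big(X=X^0,\ \ U_i=\sqrt\sigma\,\mathsf g''(s_i)w\big)\qquad\text{and}\qquad\big(X=X^0+\sqrt\sigma\,\mathsf g''w,\ \ U_i=0\big).
$$
They generate exactly the same data. Both satisfy (I)–(III), and in both $\operatorname{cov}(X,Y)=\varphi$.

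In the first model $\beta=\varphi$, and (4.1) holds. In the second,
$$
R=\varphi\otimes\varphi+\lambda\,\psi_1\otimes\psi_1+\sigma\,w\otimes w.
$$
Its direction $\beta$ has norm $\asymp1$ and is proportional to $\varphi-\{\sigma/(\lambda+\sigma)\}\psi_1$. Here $\xi_1\ge1$ and $\lambda\le\xi_2\le3\lambda$. The eigenvalue equation gives $|\langle\pi_2,\varphi\rangle|\le C\sigma$. Hence
$$
|\langle\beta,\pi_2\rangle|=|\langle\varphi,\pi_2\rangle|/\xi_2\le C\lambda^\theta,
$$
which proves (4.1).

The two spaces are at distance $\asymp\lambda^\theta$. Every estimator therefore has error at least $c\lambda^\theta$, with probability at least $1/2$, under one of the two models.

*Step 5: general $K$ and the condition on $\Sigma$.* Take smooth orthonormal functions $\varphi_2,\dots,\varphi_K$ supported in $(1/2,1)$. Take new marks $\mathsf g_2^+,\dots,\mathsf g_K^+$ on the common pattern. Add $\sum_k\mathsf g_k^+\varphi_k$ to $X$, and replace $Y$ by
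$$
Y^+=\Phi(Y)+\sum_{k=2}^K2^{k-2}\,1\{\mathsf g_k^+>0\}.
$$
The e.d.r. space becomes $\operatorname{span}(\beta,\varphi_2,\dots,\varphi_K)$. The distances between hypotheses are unchanged. So are the divergence bounds, once the new marks are revealed.

We now have $\beta_y=\phi_1(y)\beta+\sum_{k\ge2}\phi_k(y)\varphi_k$. Here $\phi_1(y),\dots,\phi_K(y)$ are the covariances of $1\{Y^+\le y\}$ with $Y/2,\mathsf g_2^+,\dots,\mathsf g_K^+$. These functions are the same in all our models.

Suppose $\sum_k t_k\phi_k=0$ almost everywhere. By right continuity it vanishes everywhere. The response $Y^+$ determines $Y$ and the signs of the new marks, so
$$
0=\mathbb E\Big(t_1Y/2+\sum_{k\ge2}t_k\mathsf g_k^+\ \Big|\ Y^+\Big)=t_1Y/2+\sqrt{2/\pi}\sum_{k\ge2}t_k\operatorname{sign}\mathsf g_k^+.
$$
This forces every $t_k=0$. The Gram matrix of the $\phi_k$ in $L_2(\Phi)$ is thus a fixed positive definite matrix. Since $\|\beta\|\asymp1$ and $\beta$ is orthogonal to the $\varphi_k$, the $K$th eigenvalue of $\Sigma$ is bounded below. ∎

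## S.4. Proofs of the corollaries

For Corollary 4.4, one of the two displayed terms decreases in $\delta$ and the other increases. They balance at the stated spacing, so their sum is always at least of order $n^{-2\nu/(3\nu+4a+2)}$. The remaining terms of (1.2) are at most of order
$$
n^{-\nu/(\nu+2a+1)}+n^{-2\nu/(5a)}+n^{-4/5}.
$$
When $a\le3\nu+2$, this is $O(n^{-2\nu/(3\nu+4a+2)})$.

For Corollary 4.5, note that $\lambda_4\le M^{-1/(2+1/\kappa)}\le\lambda_2$ when $\nu+1\ge a/\kappa$. In the other case, $\lambda_4\asymp n^{-1/(2+1/\kappa)}$, and $\lambda_4^{2\theta}$ is the largest term. ∎
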